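\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{tcolorbox}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT_{online}}}
\newcommand{\algp}{\mathrm{ALG_{price}}}
\newcommand{\algr}{\mathrm{ALG_{round}}}
\newcommand{\cP}{\mathcal{P}}

\title{Online Stochastic Matching with Unknown Arrival Order:\\
A Short Proof that $0.5$ Can Be Beaten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In edge-weighted online stochastic matching, a polynomial-time algorithm that is not told the arrival order can earn a $0.5+\Omega(1)$ fraction of the reward of the best online algorithm that is told it. Sun, Tang, and Wang (STOC 2025) proved this, with ratio $0.5+10^{-27}$, through a structural analysis of nearly tight instances.

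We give a short proof with ratio $862/1723>0.5002$. One convex program assigns thresholds to the offline vertices. We then randomize between posted prices and a standard rounding procedure, whose guarantees add up to the theorem. The proof also covers online vertices with general independent types.
\end{abstract}

\section{Introduction}

In Bernoulli online stochastic matching, we are given a bipartite graph with offline vertices $U$, online vertices $V$, edge weights $w_{it}\ge 0$, and a probability $p_t$ for each $t\in V$. The online vertices show up one at a time, and each $t$ turns out to be \emph{realized} with probability $p_t$, independently of the others. A realized vertex must be matched at once to an unmatched offline neighbor or be lost. The objective is the expected weight of the final matching.

Against the offline optimum, the best possible ratio is $0.5$. Feldman, Gravin, and Lucier~\cite{FGL15} attain it, and the single-choice prophet inequality~\cite{KS78} shows that it is tight. Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW24} compared instead with the best \emph{online} algorithm and obtained $0.51$ in polynomial time. Later works raised this to $0.678$~\cite{SW21,BDL22,NSW25,BDPSW25}. These algorithms round a linear program that depends on the arrival order.

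Ezra, Feldman, Gravin, and Tang~\cite{EFGT23} introduced the \emph{order-competitive ratio}, in which the benchmark knows the order and the algorithm does not. Sun, Tang, and Wang~\cite{STW25a} showed that $0.5$ can be beaten for matching even in this model. Their proof decomposes nearly tight instances into free and deterministic edges and then branches on the value of a slackness LP. One branch merges fractional solutions by two different constructions. The other rounds a two-stage fractional algorithm, analyzed through online submodular welfare maximization.

\subsection{Our Contributions}

We reprove the main theorem of~\cite{STW25a} without this machinery, and with a larger constant.

\begin{Theorem}
\label{thm:main}
Online stochastic matching with unknown arrival order admits a polynomial-time algorithm with order-competitive ratio at least $\frac{862}{1723}=\frac12+\frac1{3446}$.
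\end{Theorem}

The only outside results we use are the two standard facts on convex optimization in Section~\ref{sec:tools}. Appendix~\ref{sec:types} extends the theorem from Bernoulli vertices to general independent types.

\paragraph{Techniques.}
We give each offline vertex a threshold, and call the part of an edge weight above the threshold its \emph{surplus}. The analysis turns on one number, the expected surplus $S$ collected by the online optimum.

\begin{itemize}
\item Each online vertex names the \emph{two} offline vertices that offer it the most surplus. The threshold of $i$ is $5/4$ times the expected surplus that $i$ offers to the vertices naming it. This circular definition is the optimality condition of a convex program (Section~\ref{sec:thresholds}). It is a variant of the fixed-point prices of Correa, Cristi, Fielbaum, Pollner, and Weinberg~\cite{CCFPW24}, whose single-choice form goes back to Samuel-Cahn~\cite{SC84}.

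\item When $S$ is large, we sell each offline vertex for the future surplus that its sale would destroy, plus a markup (Section~\ref{sec:large}). This secures the whole surplus and a constant fraction of the rest of the optimum. Pricing by the drop in a remaining value is familiar from Kleinberg and Weinberg~\cite{KW19}, and the split into revenue and utility from~\cite{FGL15}. Thresholds that adapt to the set of vertices still to come appear in~\cite{EFGT23}.

\item When $S$ is small, we round a fractional matching, aiming to select each edge at a rate slightly above $0.5$ (Section~\ref{sec:small}). The rounding is the first-pick step of~\cite{PPSW24}, which builds on~\cite{EFGT22}. It misses its target only on a small amount of late probability mass, so its loss is governed by the surplus. We subtract this loss in the objective of the LP.
\end{itemize}

We inherit two ideas from~\cite{STW25a}. The first is to mix an algorithm of ratio about $0.5$ with one tailored to the nearly tight instances. The second is to release an offline vertex once its valuable neighbors have passed, and to use the online constraint~\eqref{eq:online} to show that the optimum has to wait too. The new ingredients are the two named neighbors, which replace the slackness LP and its uniqueness argument, and the penalized LP objective, which replaces the decomposition.

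\subsection{Further Related Works}

For a single offline vertex, the best deterministic order-competitive ratio is the inverse golden ratio~\cite{EFGT23}, and randomization does better~\cite{CST24}. Ezra and Garbuz~\cite{EG23} study the ratio under combinatorial constraints. Sun, Tang, and Wang~\cite{STW25b} reuse the free-deterministic decomposition to beat $0.5$ for submodular agents with a known order. We are not aware of a proof for matching with unknown order other than that of~\cite{STW25a}.

\section{Preliminaries}

The model is that of~\cite{STW25a}. The algorithm knows the rational numbers $w_{it}$ and $p_t$ in advance, and it sees the identity of each arriving vertex, realized or not. The order is fixed beforehand but hidden. We write $\opt$ for the expected reward of the best online algorithm that knows the order. An algorithm has order-competitive ratio at least $\Gamma$ if its expected reward is at least $\Gamma\cdot\opt$ for every instance and every order. The name of an algorithm also denotes its expected reward.

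We label the online vertices $1,\dots,T$ in order of arrival. Our algorithms use these labels only to tell which vertices have already arrived. We may assume that $|U|\ge2$ and that every $p_t>0$. Missing edges get weight $0$, and matching along one just marks its offline endpoint as used. Finally, $r^+=\max\{r,0\}$, and a maximum over the empty set is $0$.

\subsection{The Online Optimum}

The ex-ante polytope is
\[
\cP=\Big\{x\ge 0:\ \sum_i x_{it}\le p_t\ \ \forall t\in V,\quad \sum_t x_{it}\le 1\ \ \forall i\in U\Big\}.
\]
Let $y_{it}$ be the probability that the online optimum matches $i$ to $t$. Then $y\in\cP$ and $\opt=\sum_{i,t}w_{it}y_{it}$. Whether $s$ is realized is independent of whether $i$ is still unmatched when $s$ arrives. Hence, as in~\cite{PPSW24},
\begin{equation}
\label{eq:online}
y_{is}+p_s\sum_{t<s}y_{it}\le p_s\qquad\forall i\in U,\ s\in V.
\end{equation}
The vector $y$ appears only in the analysis.

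\subsection{Tools from Convex Optimization}
\label{sec:tools}

The first fact combines the subdifferential rules for sums and finite maxima.

\begin{Fact}[{\cite[Chapter D]{HL01}}]
\label{fact:subgradient}
Let $\psi_0$ and $\psi_{t,N}$ be finitely many differentiable convex functions on $\mathbb{R}^n$, and let $p_t\ge0$. If $\tau$ minimizes $\psi_0+\sum_t p_t\max_N\psi_{t,N}$, then there are distributions $\lambda_t$, each supported on the indices $N$ attaining the $t$-th maximum at $\tau$, such that
\[
\nabla\psi_0(\tau)+\sum_t p_t\,\E_{N\sim\lambda_t}\big[\nabla\psi_{t,N}(\tau)\big]=0 .
\]
\end{Fact}

\begin{Fact}[\cite{KTK80}]
\label{fact:qp}
If a convex quadratic (or linear) program with rational data and linear constraints has a minimizer, then an exact rational minimizer can be computed in polynomial time.
\end{Fact}

\section{Warm up: two examples}

This section is motivation only, and no proof depends on it. Following~\cite{STW25a}, call a vertex \emph{deterministic} if it has weight $1$ and probability $1$. Call it \emph{free} if it has weight $1/\delta$ and probability $\delta$, where $\delta\to0$.

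\paragraph{One offline vertex.}
Take one vertex of each kind. The online optimum tends to $2$ if the free vertex comes first, and is $1$ otherwise. Charge the expected value of the free vertices still to come, plus a markup of $1/4$. The price is $5/4$ until the free vertex has passed and $1/4$ afterwards, which is optimal in both orders.

\paragraph{Shared free vertices.}
Now take $n$ offline vertices, each with a private deterministic neighbor. After these arrive $n$ free vertices, adjacent to all of $U$. If every offline vertex reserves itself for one free vertex, we earn $n$. The online optimum keeps a single offline vertex in reserve and earns about $2n-1$. So an offline vertex should not charge for value that another one can collect in its place. It turns out that keeping track of one substitute per online vertex is enough.

\section{Thresholds and Top Pairs}
\label{sec:thresholds}

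Given thresholds $\tau\in\mathbb{R}^U$, the \emph{surplus} of edge $(i,t)$ is
\[
u_{it}=(w_{it}-\tau_i)^+ .
\]
Let $a_t\ge b_t$ be the two largest entries of $(u_{it})_{i\in U}$, counted with multiplicity. A \emph{top pair} of $t$ is a set of two offline vertices whose surpluses are $a_t$ and $b_t$. Ties may give $t$ several top pairs, so we work with a distribution over them.

\begin{Lemma}
\label{lem:thresholds}
In polynomial time, one can compute thresholds $\tau\ge0$ and, for each $t$, a distribution $\lambda_t$ over the top pairs of $t$, such that for every $i\in U$,
\begin{equation}
\label{eq:fixed}
\tau_i=\tfrac54\,\ell_i,\qquad\text{where}\quad \ell_i=\sum_t p_t\cdot\Pr_{N\sim\lambda_t}[i\in N]\cdot u_{it}.
\end{equation}
\end{Lemma}

\begin{proof}
As a function of $\tau_i$, the square $u_{it}^2$ is convex and differentiable, with derivative $-2u_{it}$. The function
\[
\Psi(\tau)=\frac45\sum_i\tau_i^2+\sum_t p_t\max_{i\ne j}\big(u_{it}^2+u_{jt}^2\big)
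\]
is continuous and tends to infinity with $\|\tau\|$, so it has a minimizer. The $t$-th maximum is attained exactly by the top pairs of $t$. At any minimizer, Fact~\ref{fact:subgradient} gives distributions $\lambda_t$ with $\frac85\tau_i-2\ell_i=0$ for all $i$. This is~\eqref{eq:fixed}, and it implies $\tau\ge0$.

To compute a minimizer, use Fact~\ref{fact:qp} to minimize $\frac45\sum_i\tau_i^2+\sum_t p_t(\alpha_t^2+\beta_t^2)$ over $(\tau,v,\alpha,\beta)$ subject to
\[
v_{it}\ge0,\qquad v_{it}\ge w_{it}-\tau_i,\qquad \alpha_t\ge v_{it},\qquad \alpha_t+\beta_t\ge v_{it}+v_{jt}\qquad\forall t,\ \forall i\ne j .
\]
For fixed $\tau$, the choice $(v,\alpha,\beta)=(u,a,b)$ is feasible and has value $\Psi(\tau)$. It is also optimal. Indeed, every feasible choice has $\alpha_t\ge a_t$ and $\alpha_t+\beta_t\ge a_t+b_t$, so by convexity
\[
\alpha_t^2+\beta_t^2-a_t^2-b_t^2\ \ge\ 2(a_t-b_t)(\alpha_t-a_t)+2b_t(\alpha_t+\beta_t-a_t-b_t)\ \ge\ 0 .
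\]
Thus the program returns a minimizer $\tau$ of $\Psi$. Once $\tau$ is known, finding the $\lambda_t$ is a feasible linear program.
\end{proof}

Fix these $\tau$ and $\lambda_t$, which do not depend on the order. Write $\ell(D)=\sum_{i\in D}\ell_i$ for $D\subseteq U$, and define
\[
F=\sum_t p_t\,a_t,\qquad\qquad S=\sum_{i,t}y_{it}\,u_{it}.
\]
Here $F$ is the expected surplus if every realized vertex could take its best neighbor, and $S$ is the expected surplus of the online optimum. Since $y\in\cP$ and $\ell(U)=\sum_t p_t(a_t+b_t)$,
\begin{equation}
\label{eq:totals}
S\le F,\qquad \ell(U)\le 2F,\qquad \sum_i\tau_i\le\tfrac52F .
\end{equation}

\section{Main Algorithm and Proof Overview}

The main algorithm computes the thresholds and then tosses one coin. It runs the pricing algorithm $\algp$ with probability $33/1723$, and the rounding algorithm $\algr$ otherwise. Their guarantees hold for every instance and every order, and they move in opposite directions as $S$ grows.

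\begin{restatable}{Theorem}{thmlarge}
\label{thm:large}
There is a polynomial-time order-unaware algorithm $\algp$ with
\[
\algp\ge F\qquad\text{and}\qquad 8\,\algp\ \ge\ \opt+\tfrac{13}{2}\,S .
\]
\end{restatable}

\begin{restatable}{Theorem}{thmsmall}
\label{thm:small}
There is a polynomial-time order-unaware algorithm $\algr$ with
\[
65\,\algr\ \ge\ 33\,\opt-S-\tfrac1{26}\,F .
\]
\end{restatable}

We prove them in Sections~\ref{sec:large} and~\ref{sec:small}.

\subsection{Proof of Theorem~\ref{thm:main}}

After scaling, the two theorems read
\begin{align*}
1690\,\algr&\ \ge\ 858\,\opt-26\,S-F,\\
32\,\algp&\ \ge\ 4\,\opt+26\,S,\\
\algp&\ \ge\ F .
\end{align*}
Their sum is $1690\,\algr+33\,\algp\ge862\,\opt$. Dividing by $1723$ proves the theorem. \qed

\section{Large Surplus}
\label{sec:large}

This section proves the guarantee of the pricing algorithm.

\thmlarge*

\subsection{Our Algorithm}

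For a set $A\subseteq U$ of unmatched vertices, define
\[
\phi_s(A)=\E_{N\sim\lambda_s}\Big[\max_{i\in N\cap A}u_{is}\Big],\qquad\qquad
\Phi_t(A)=\sum_{s>t}p_s\,\phi_s(A).
\]
The potential $\Phi_t(A)$ is the expected surplus that $A$ offers to the vertices after $t$, each restricted to its top pair. It depends on which vertices are still to come but not on their order, and it is an explicit sum of $O(|U|^2T)$ terms. Note that $\Phi_0(U)=F$ and $\Phi_T\equiv0$.

\begin{tcolorbox}[title=The pricing algorithm $\algp$]
When $t$ arrives, let $A_t$ be the set of unmatched offline vertices.
\begin{enumerate}
\item Give each $i\in A_t$ the price
\[
\pi_{it}=\Phi_t(A_t)-\Phi_t(A_t\setminus\{i\})+\tfrac14\ell_i .
\]
\item Let $z_t=\max_{i\in A_t}(w_{it}-\pi_{it})^+$. If $t$ is realized and $z_t>0$, match $t$ to the first $i\in A_t$ attaining the maximum.
\end{enumerate}
\end{tcolorbox}

\subsection{Analysis of the Algorithm}

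Let $D=U\setminus A_{T+1}$ be the random set of offline vertices matched by the end. We need three lemmas, all proved in Section~\ref{sec:lemmas}.

\paragraph{Prices.}
Define
\[
e_{is}=(u_{is}-b_s)^+,\qquad r_{it}=\sum_{s>t}p_s\,e_{is},\qquad h_i=\sum_{j\in D\setminus\{i\}}\sum_s p_s\,\lambda_s(\{i,j\})\,u_{js}.
\]
Thus $e_{is}$ is the surplus that $s$ can get only from $i$, and $r_{it}$ is the expected amount of such surplus after time $t$. The random term $h_i$ accounts for substitutes of $i$ that get matched. By the definition of $\ell_j$,
\begin{equation}
\label{eq:h}
\sum_i h_i=\ell(D).
\end{equation}

\begin{Lemma}
\label{lem:prices}
In every run, for all $t$ and $i\in A_t$, we have $\pi_{it}\le\tau_i$ and $\pi_{it}\le r_{it}+h_i+\frac14\ell_i$.
\end{Lemma}

\paragraph{Reward.}
Let $g_t=z_t-\phi_t(A_t)$, which is defined whether or not $t$ is realized. The algorithm earns the initial potential, the utility in excess of what the potential promised, and the markups.

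\begin{Lemma}
\label{lem:reward}
We have $g_t\ge0$ in every run, and $\algp=F+\E\big[\sum_t p_t\,g_t+\frac14\ell(D)\big]$.
\end{Lemma}

\paragraph{Online optimum.}
When the optimum matches $i$ at time $t$, it gives up the surplus $r_{it}$. This is the only place where we use that the benchmark is online.

\begin{Lemma}
\label{lem:opt}
$\sum_{i,t}y_{it}\,r_{it}\le F-S$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Lemma~\ref{lem:reward} gives $\algp\ge F$. For the second bound, fix a run of the algorithm. We claim that for all $i$ and $t$,
\begin{equation}
\label{eq:edge}
w_{it}\ \le\ (a_t+g_t)+r_{it}+\big(h_i+\tfrac14\ell_i+\ell_i\cdot\one[i\in D]\big).
\end{equation}
All terms on the right are nonnegative. If $i\in D$, the claim follows from $w_{it}\le u_{it}+\tau_i\le a_t+\frac54\ell_i$. If $i\notin D$, then $i\in A_t$, so $w_{it}\le z_t+\pi_{it}\le a_t+g_t+\pi_{it}$, and Lemma~\ref{lem:prices} gives the claim.

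Multiply~\eqref{eq:edge} by $y_{it}$ and sum over all edges. The first bracket depends only on $t$, and $\sum_i y_{it}\le p_t$. The last depends only on $i$, and $\sum_t y_{it}\le1$. With Lemma~\ref{lem:opt} and~\eqref{eq:h}, we get
\[
\opt\ \le\ \Big(F+\sum_t p_t\,g_t\Big)+(F-S)+\Big(\tfrac14\ell(U)+2\,\ell(D)\Big).
\]
Since $\ell(U)\le2F$ and $g_t\ge0$, it follows that
\[
\opt+S-\tfrac52F\ \le\ 8\Big(\sum_t p_t\,g_t+\tfrac14\ell(D)\Big).
\]
By Lemma~\ref{lem:reward}, the right side has expectation $8(\algp-F)$. Therefore
\[
8\,\algp\ \ge\ \opt+S+\tfrac{11}{2}F\ \ge\ \opt+\tfrac{13}{2}S. \qedhere
\]
\end{proof}

\subsection{Proofs of the Lemmas}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Fix $s>t$ and a top pair $N$ of $s$. Removing $i$ from $A_t$ affects $\max_{k\in N\cap A_t}u_{ks}$ only if $N=\{i,j\}$ for some $j$. In that case the maximum drops by
\[
\Delta=\begin{cases}(u_{is}-u_{js})^+&\text{if } j\in A_t,\\ u_{is}&\text{if } j\notin A_t.\end{cases}
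\]
In both cases $\Delta\le u_{is}$. Summing with weights $p_s\lambda_s(N)$ gives $\pi_{it}\le\ell_i+\frac14\ell_i=\tau_i$.

Since $j$ lies in a top pair, $u_{js}\ge b_s$, and so $(u_{is}-u_{js})^+\le e_{is}$. Also, $j\notin A_t$ implies $j\in D$. Hence in both cases $\Delta\le e_{is}+u_{js}\cdot\one[j\in D]$. Summing with the same weights gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reward}]
Since $\pi_{it}\le\tau_i$, we have $z_t\ge\max_{i\in A_t}u_{it}\ge\phi_t(A_t)$. That is, $g_t\ge0$.

If $t$ is matched to $i$, then $w_{it}=z_t+\Phi_t(A_t)-\Phi_t(A_{t+1})+\frac14\ell_i$. If $t$ is not matched, then $A_{t+1}=A_t$, and either $t$ is not realized or $z_t=0$. So the weight of the final matching is
\[
\sum_t z_t\cdot\one[t\text{ is realized}]+\sum_t\big(\Phi_t(A_t)-\Phi_t(A_{t+1})\big)+\tfrac14\ell(D).
\]
As $\Phi_t(A_t)=\Phi_{t-1}(A_t)-p_t\phi_t(A_t)$, the middle sum telescopes to $F-\sum_t p_t\phi_t(A_t)$. The number $z_t$ is determined by $A_t$ and is therefore independent of the realization of $t$. Taking expectations gives the identity.
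\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
From $u_{is}\le b_s+e_{is}$ and $\sum_i y_{is}\le p_s$ we get $S\le\sum_s p_sb_s+\sum_{i,s}e_{is}y_{is}$. Exchanging the order of summation and applying~\eqref{eq:online},
\[
S+\sum_{i,t}y_{it}\,r_{it}\ \le\ \sum_s p_sb_s+\sum_{i,s}e_{is}\Big(y_{is}+p_s\sum_{t<s}y_{it}\Big)\ \le\ \sum_s p_s\Big(b_s+\sum_i e_{is}\Big).
\]
At most one $i$ has $u_{is}>b_s$, so $\sum_i e_{is}=a_s-b_s$. The right side is thus $F$.
\end{proof}

\section{Small Surplus}
\label{sec:small}

It remains to prove the guarantee of the rounding algorithm.

\thmsmall*

\subsection{Our Algorithm}

\begin{tcolorbox}[title=The rounding algorithm $\algr$]
Let $c=\frac{33}{65}$. Compute $x\in\cP$ maximizing $\sum_{i,t}(33\,w_{it}-u_{it})\,x_{it}$, and set $f_{i1}=1$ for all $i$.

\smallskip
When $t$ arrives:
\begin{enumerate}
\item If $t$ is realized, it proposes to at most one offline vertex, choosing $i$ with probability $x_{it}/p_t$. If $i$ is unmatched, it accepts with probability $\min\{1,c/f_{it}\}$.
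\item Whether or not $t$ is realized, set $f_{i,t+1}=f_{it}-x_{it}\min\{c,f_{it}\}$ for all $i$.
\end{enumerate}
\end{tcolorbox}

\subsection{Proof of Theorem~\ref{thm:small}}

Let $m_{it}=\sum_{s<t}x_{is}\le1$. The update rule gives $f_{it}\ge1-c\,m_{it}>0$, so the algorithm is well defined. The proposal of $t$ is independent of the past. By induction on $t$, the vertex $i$ is unmatched when $t$ arrives with probability $f_{it}$, and edge $(i,t)$ is matched with probability $x_{it}\min\{c,f_{it}\}$. Write this as $x_{it}(c-d_{it})$, where the shortfall $d_{it}$ satisfies
\[
0\ \le\ d_{it}=(c-f_{it})^+\ \le\ (c\,m_{it}+c-1)^+\ \le\ 2c-1=\tfrac1{65}.
\]
For fixed $i$, the intervals $[m_{it},m_{it}+x_{it})$ are disjoint subsets of $[0,1]$, and $(cm+c-1)^+$ is nondecreasing in $m$. Hence
\[
\sum_t x_{it}\,d_{it}\ \le\ \int_0^1(cm+c-1)^+\,\mathrm{d}m=\frac{(2c-1)^2}{2c}\ \le\ \frac1{65^2}.
\]
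Now use $w_{it}\le u_{it}+\tau_i$. We apply the first bound to the surplus and the second to the threshold:
\[
\algr=\sum_{i,t}w_{it}\,x_{it}(c-d_{it})\ \ge\ \frac1{65}\sum_{i,t}(33\,w_{it}-u_{it})\,x_{it}-\frac1{65^2}\sum_i\tau_i .
\]
Since $y\in\cP$, the choice of $x$ makes the first sum on the right at least $33\,\opt-S$. By~\eqref{eq:totals}, $\frac1{65}\sum_i\tau_i\le\frac1{26}F$. Multiplying by $65$ completes the proof. \qed

\appendix

\section{General Types}
\label{sec:types}

Suppose each online vertex $t$ independently draws a type $k$ from an explicitly listed finite set $K_t$, with probability $p_k>0$, and that the type determines the weights $(w_{ik})_{i\in U}$. Theorem~\ref{thm:main} holds with the same ratio.

Take the sets $K_t$ to be disjoint. Index $x,y,u,a,b,\lambda,e,\phi,z,g$ by types, and replace each sum over a set of online vertices by the sum over all their types. The proof changes only as follows.
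\begin{itemize}
\item Constraint~\eqref{eq:online} becomes $y_{ik}+p_k\sum_{t<s}\sum_{k'\in K_t}y_{ik'}\le p_k$ for $k\in K_s$, by the same independence. Section~\ref{sec:thresholds} is unaffected, since it makes no use of how vertices arrive.
\item In Section~\ref{sec:large}, the quantities $\Phi_t$, $\pi_{it}$ and $r_{it}$ do not depend on the type of $t$. Given $A_t$, the expected utility of $t$ is $\sum_{k\in K_t}p_kz_k$, and $\Phi_{t-1}-\Phi_t=\sum_{k\in K_t}p_k\phi_k$. This gives Lemma~\ref{lem:reward}, and the other steps apply type by type.
\item In Section~\ref{sec:small}, a vertex of type $k$ proposes to $i$ with probability $x_{ik}/p_k$. The numbers $f_{it}$ and $d_{it}$ are common to all types of $t$. The update rule and the integral bound hold with $x_{it}=\sum_{k\in K_t}x_{ik}$.
\end{itemize}

\end{document}
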